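\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Computing Igusa's local zeta function of univariates without branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igusa's local zeta function of $f\in\Z[x]$ at a prime $p$ encodes the numbers
$N_k(f)$ of roots of $f$ modulo $p^k$. Dwivedi and Saxena (ANTS, 2020) proved
that it can be computed in deterministic polynomial time. Their proof rests on
the root-counting algorithm of Dwivedi, Mittal and Saxena (CCC, 2019), which
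grows a tree of multivariate triangular ideals.

We give a short, self-contained proof that includes the root counting. We write
$N_k(f)/p^k$ as the difference of the mean $p$-adic valuations of two
polynomials. Mean valuation is additive over products, so all branches of the
usual root-lifting recursion can be multiplied into one univariate polynomial.
What remains is a loop with one gcd and one resultant per round.
\end{abstract}

\maketitle

\noindent{\bf MSC Classification:} Primary-- 11S40, 68W30. Secondary-- 11Y16.

\noindent{\bf Keywords:} Igusa zeta function, Poincar\'e series, root counting,
mean valuation, resultant.

\section{Introduction}

A zeta function gathers infinitely many counting problems into one object. When
it is rational, all the answers have a common finite description, and one may
ask how quickly that description can be found. We consider this question for
the solutions of a polynomial congruence modulo the powers of a prime $p$.

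For $f\in\Z[x]$, let $N_k(f)$ be the number of roots of $f$ in
$\Z/\langle p^k\rangle$, with $N_0(f):=1$. {\em Igusa's local zeta function} and
the {\em Poincar\'e series} of $f$ are
\[
Z_{f,p}(s):=\int_{\Z_p}|f(x)|_p^s\,|dx|
\qquad\text{and}\qquad
P(t):=\sum_{k\ge0}N_k(f)\,(t/p)^k ,
\]
where $\operatorname{Re}(s)>0$ and $|dx|$ is the Haar probability measure on
$\Z_p$. With $t=p^{-s}$ they satisfy $(1-t)P(t)=1-tZ_{f,p}(s)$, so computing one
amounts to computing the other. Igusa proved that they are rational in $t$, for
any number of variables (see \cite{Igusa}), and Denef \cite{Denef} found a
second proof.

For univariates, Z\'u\~niga-Galindo \cite{ZG} gave a polynomial-time algorithm
when $f$ splits over $\Q$. Dwivedi and Saxena \cite{DS} settled the general
case, building on Dwivedi, Mittal and Saxena \cite{DMS}. The main obstacle is
that the natural recursion branches over the roots of a polynomial mod $p$.
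These roots are easy to count, but no elementary deterministic method is known
that finds them in time polynomial in $\log p$. Our contribution is the
following.

\smallskip\noindent
{\em We reprove the theorem of Dwivedi and Saxena from textbook facts, by a
recursion that never branches and so never needs to tell two roots apart.}

\subsection{Our results}

Throughout, $f\in\Z[x]$ has degree $d\ge1$ and coefficients of absolute value at
most $C$, where $C\ge2$.

\begin{theorem}[Poincar\'e series]\label{thm-main}
Given $f$ and a prime $p$, one can compute $A,B\in\Z[t]$ with $P(t)=A(t)/B(t)$
in deterministic $\poly(d,\log C+\log p)$ time. They satisfy
\[
\deg A\le 2d^2\log_p(4C)+d=O(d^2\log C)\qquad\text{and}\qquad \deg B\le d .
\]
\end{theorem}

\noindent{\bf Remarks-- (1)} This is \cite[Thm.~1]{DS}, with explicit degree
bounds in place of $\tilde O(d^2\log C)$ and $O(d)$.

{\bf (2)} The polynomial $f$ need not be monic, squarefree or nonzero mod $p$,
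and small primes need no separate treatment.

\smallskip
Theorem \ref{thm-main} follows quickly from two statements about $N_k(f)$. The
first is due to \cite{DMS}. The second, with a different threshold $k_0$, is due
to \cite{DS}. We prove both.

\begin{theorem}[Root counting]\label{thm-count}
Given $f$, $p$ and $k\ge1$, one can compute $N_k(f)$ in deterministic
$\poly(d,k,\log C+\log p)$ time.
\end{theorem}

\begin{theorem}[Closed form]\label{thm-formula}
Let $\alpha_1,\dots,\alpha_m\in\overline{\Q}_p$ be the distinct roots of $f$.
Write $f=(x-\alpha_i)^{e_i}f_i$ with $f_i(\alpha_i)\neq0$, and let $\nu_i$ be
the $p$-adic valuation of $f_i(\alpha_i)$. Then, for all
$k\ge k_0:=2\lfloor d^2\log_p(4C)\rfloor+1$,
\[
N_k(f)=\sum_{i:\ \alpha_i\in\Z_p}p^{\,k-\lceil (k-\nu_i)/e_i\rceil}.
\]
\end{theorem}

\subsection{Further remarks \& comparison}

Most of the difficulty lies in Theorem \ref{thm-count}. The proof in \cite{DMS}
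introduces one variable for each $p$-adic digit of a root and stores the unknown
digits in triangular `split ideals'. It computes gcds modulo these ideals,
factors an ideal whenever a zerodivisor appears, and bounds the size of the
resulting tree. The proof in \cite{DS} then identifies the root clusters
produced by that algorithm with the $\Z_p$-roots of $f$, and follows the ideals
as $k$ grows in order to extract $e_i$ and $\nu_i$. None of these steps occurs
here. Sections \ref{sec-average} to \ref{sec-count} replace the use of
\cite{DMS}, and the $\nu_i$ are never computed.

If roots mod $p$ can be found, the tree can be traversed explicitly, as in the
randomized algorithms of \cite{BLQ,KRRZ} and the exposition in \cite{BD}. A
recent preprint \cite{OAI} announces deterministic polynomial-time factoring
over $\F_p$, which would derandomize that traversal. It depends on a zero-free
theorem for Hecke $L$-functions, so this route is far from elementary. We do not
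use it.

Several of our ingredients are known. The substitution $x\mapsto a+px$ followed
by removal of a power of $p$ is the basic step of \cite{Igusa,ZG,BLQ}. Lemma
\ref{lem-merge}(3) is the product form of a standard inequality for that step;
see \cite[Secs.~2--3]{KRRZ} and \cite[Sec.~4]{BD}. Representing unknown roots by
a lift of a gcd with $x^p-x$ comes from \cite{CGRW,DMS}. The mean valuation is
familiar from polynomial selection in the number field sieve, where it is
obtained from root counts \cite{BBT}; see also \cite{AMM}. The shape of the
denominator goes back to Igusa, and \cite[Sec.~2]{Mor} derives it directly for
univariates. Our proof of Theorem \ref{thm-formula} keeps the `neighborhoods' of
\cite{DS} and shortens their analysis with the argument of Krasner's lemma.

What is new, as far as we know, is the reduction of root counting {\em to} mean
valuations, and the use of their additivity to merge all branches of the
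recursion.

\subsection{Proof idea}

Let $V(g)$ be the mean valuation of $g(b)$ over $b\in\Z_p$. If $a_1,\dots,a_r$
represent the roots of $g$ mod $p$, then
\[
p\cdot V(g)\;=\;\sum_i V\big(g(a_i+px)\big)\;=\;V\Big(\prod_i g(a_i+px)\Big).
\]
Root counts obey an analogue of the first equality, but not of the second. The
second is useful because the product is symmetric in the $a_i$. It is a
resultant, which we can compute without knowing any $a_i$. We remove from it the
largest possible power $p^c$ and repeat. The exponents $c$ determine $V(g)$.

The degree of the product may grow exponentially over the rounds. However, $c$
never exceeds the original degree, so it suffices to work modulo $p^L$ for a
polynomially bounded $L$. Since $x$ enters only through $px$, this reduction
also cuts the degree to below $L$.

To recover root counts, we note that the valuations of $f(b)^3+p^{3k-1}$ and
$f(b)^3+p^{3k-2}$ differ by one if $p^k\mid f(b)$, and agree otherwise. Finally,
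Theorem \ref{thm-formula} supplies a denominator for $P(t)$ and bounds the
degree of the numerator. The numerator is then read off from polynomially many
$N_k(f)$.

\section{Preliminaries}

\subsection{Valuations and notation}

Let $v$ be the $p$-adic valuation, with $v(p)=1$ and $v(0)=\infty$. It extends
uniquely to $\overline{\Q}_p$, and so is preserved by automorphisms over $\Q_p$
\cite[Ch.~III]{Kob}. We have $v(a+b)\ge\min\{v(a),v(b)\}$, with equality if
$v(a)\ne v(b)$.

The {\em content} of a nonzero $g\in\Z_p[x]$ will mean the least valuation of a
coefficient. We call $g$ {\em primitive} if its content is $0$, that is, if its
reduction $\bar g\in\F_p[x]$ is nonzero.

\begin{definition}[Mean valuation]
For nonzero $g\in\Z_p[x]$, put $V(g):=\int_{\Z_p}v(g(x))\,|dx|$.
\end{definition}

The integrand is nonnegative, and clearly $V(gh)=V(g)+V(h)$ and $V(p^c)=c$.

\subsection{Standard tools}

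We use Hensel's lemma in its basic form: if $h\in\Z_p[x]$, then every simple
root of $\bar h$ in $\F_p$ lifts to a root of $h$ in $\Z_p$ \cite[Ch.~I]{Kob}.

Polynomials are written densely, with coefficients in binary. The following can
be computed in deterministic polynomial time \cite[Chs.~4--6, 14]{vzGG}.
\begin{enumerate}
\item[(T1)] The monic $\gcd(u,x^p-x)$ for nonzero $u\in\F_p[x]$, by repeated
squaring mod $u$ and Euclid's algorithm.
\item[(T2)] The resultant $\Res_y(h,F)=\prod_{i=1}^rF(x,a_i)\in\Z[x]$, where
$F\in\Z[x,y]$ and $h\in\Z[y]$ is monic with roots $a_1,\dots,a_r$. It is a
Sylvester determinant over $\Z[x]$, and is $1$ if $r=0$.
\item[(T3)] The squarefree decomposition of $f$ over $\Q$, and hence the set of
multiplicities of its roots.
\end{enumerate}

\section{Proof of main results}

\subsection{Root counts versus mean valuations}\label{sec-average}

We first express the indicator function of the root-set as a difference of two
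valuations.

\begin{lemma}[Count by averaging]\label{lem-average}
For $k\ge1$,
\[
N_k(f)/p^k\;=\;V\big(f^3+p^{3k-1}\big)-V\big(f^3+p^{3k-2}\big).
\]
Moreover, all values of these two polynomials on $\Z_p$ have valuation less than
$3k$.
\end{lemma}

\begin{proof}
Let $b\in\Z_p$. If $v(f(b))\le k-1$, then both values at $b$ have valuation
$3v(f(b))\le 3k-3$. If $v(f(b))\ge k$, then their valuations are $3k-1$ and
$3k-2$ respectively. The second case occurs on a set of measure $N_k(f)/p^k$.
\end{proof}

\subsection{Merging the branches}\label{sec-merge}

Let $g\in\Z[x]$ be primitive. Let $h\in\Z[x]$ be the monic lift of
$\gcd(\bar g,x^p-x)$ with coefficients in $\{0,\dots,p-1\}$. Since $\bar h$ is a
product of distinct linear factors, Hensel's lemma gives
$h=\prod_{i=1}^r(x-a_i)$ with $a_i\in\Z_p$. The residues
$\bar a_1,\dots,\bar a_r$ are the distinct roots of $\bar g$ in $\F_p$. Note
that $h$, and hence the $a_i$, depend only on $\bar g$.

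\begin{definition}[Merge]\label{def-merge}
The {\em merge} of $g$ is
\[
g^*(x)\;:=\;\prod_{i=1}^r g(a_i+px)\;=\;\Res_y\big(h(y),\,g(y+px)\big)\;\in\;\Z[x].
\]
\end{definition}

The merge is nonzero, and by (T1) and (T2) it is computable in deterministic
polynomial time. For example, if $g=x^2+1$ and $p\equiv1\bmod 4$, then $h=g$ and
$g^*=p^2x^2(4+p^2x^2)$. No square root of $-1$ has to be found.

\begin{lemma}[Properties of the merge]\label{lem-merge}
Write $g^*=p^cw$ with $w$ primitive. Then:
\begin{enumerate}
\item $V(g)=(c+V(w))/p$.
\item For every $j$, the coefficient of $x^j$ in $g^*$ is divisible by $p^j$.
\item $\deg\bar w\le c\le\deg\bar g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $v(g(x))$ vanishes outside the disjoint classes $a_i+p\Z_p$.
Its integral over $a_i+p\Z_p$ is $V(g(a_i+px))/p$. Summing over $i$ and using
additivity gives $V(g)=V(g^*)/p=(c+V(w))/p$.

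(2) Put $q(x):=\prod_i g(a_i+x)=\sum_j q_jx^j\in\Z_p[x]$. Then
$g^*(x)=q(px)=\sum_j q_jp^jx^j$.

(3) By (2), the coefficient of $x^j$ in $w$ is divisible by $p$ for $j>c$. Hence
$\deg\bar w\le c$. Next, let $\mu$ be the order of vanishing of $\bar q$ at $0$.
It is the sum of the multiplicities of the distinct roots $\bar a_i$ of
$\bar g$, so $\mu\le\deg\bar g$. Since $q_\mu$ is a unit,
$c\le v(q_\mu p^\mu)=\mu$.
\end{proof}

\subsection{Computing $N_k(f)$-- Proof of Theorem \ref{thm-count}}\label{sec-count}

We now iterate the merge.

\begin{lemma}[Compute $V$]\label{lem-compute}
Let $g\in\Z[x]$ have degree $n$, and let $K$ be an integer with $v(g(b))<K$ for
all $b\in\Z_p$. Given $g$, $p$ and $K$, one can compute $V(g)$ in deterministic
time polynomial in $K$, $\log p$ and the size of $g$.
\end{lemma}

\begin{proof}
Define integers $c_j\ge0$ and primitive $g_j\in\Z[x]$ by $g=p^{c_0}g_0$ and
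$g_j^*=p^{c_{j+1}}g_{j+1}$. By Lemma \ref{lem-merge}(1),
\[
V(g)\;=\;\sum_{j=0}^{K}c_j\,p^{-j}\;+\;p^{-K}V(g_K).
\]

{\em The last term is zero.} By induction on $j$, each $g_j$ is a constant times
a (possibly empty) product of polynomials $g(b+p^jx)$ with $b\in\Z_p$. Since
$v(g(b))<K$, we have
\[
g(b+p^Kx)\;\in\; g(b)+p^K\Z_p[x]\;\subseteq\; g(b)\cdot\big(1+p\Z_p[x]\big).
\]
So $g_K$ is a constant times an element of $1+p\Z_p[x]$. The constant is a unit
because $g_K$ is primitive. Thus $g_K$ takes only unit values on $\Z_p$, and
$V(g_K)=0$.

\smallskip
{\em The algorithm.} We read $c_0$ and $g_0$ off the input. To find
$c_1,\dots,c_K$, set $L:=nK+1$ and $G:=g_0$, and repeat the following round $K$
times:
\[
\boxed{\quad H:=G^*\bmod p^L;\qquad c:=\text{content of }H;\qquad
G:=H/p^{c}.\quad}
\]
Here coefficients are reduced into $\{0,\dots,p^L-1\}$.

\smallskip
{\em Correctness.} Lemma \ref{lem-merge}(3) gives
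$n\ge\deg\bar g_0\ge c_1\ge\deg\bar g_1\ge c_2\ge\cdots$. We show by induction
that round $j$ finds $c=c_j$ and leaves $G\equiv g_j \bmod p^{L-nj}$. The
congruence holds initially, with $j=0$. Suppose it holds for some $j<K$, so that
$L-nj>n$. Then $\bar G=\bar g_j$, so $G$ is primitive and the merges of $G$ and
$g_j$ use the same $a_i$. Hence $H\equiv g_j^*\bmod p^{L-nj}$. The content of
$g_j^*$ is $c_{j+1}\le n<L-nj$, so $H$ has the same content. Dividing by
$p^{c_{j+1}}$ gives the congruence for $j+1$.

\smallskip
{\em Running time.} By Lemma \ref{lem-merge}(2), every $H$ has degree less than
$L$. So after each round $G$ has degree less than $L$ and coefficients less than
$p^L$. Thus each of the $K$ merges is applied to a polynomial of polynomially
bounded size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Apply Lemma \ref{lem-compute}, with $n=3d$ and $K=3k$, to the two polynomials of
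Lemma \ref{lem-average}.
\end{proof}

\subsection{Formula for $N_k(f)$-- Proof of Theorem \ref{thm-formula}}

Let $\ell$ be the leading coefficient of $f$, so that
\[
f=\ell\prod_{i=1}^m(x-\alpha_i)^{e_i}
\qquad\text{and}\qquad
\nu_i=v(\ell)+\sum_{j\ne i}e_j\,v(\alpha_i-\alpha_j).
\]
Put $\Delta:=\lfloor d^2\log_p(4C)\rfloor$. Then $k_0=2\Delta+1$.

\begin{lemma}[Root separation]\label{lem-sep}
For every $i$ we have $\nu_i\le\Delta$, and $e_i\,v(\alpha_i-\alpha_j)\le\Delta$
for all $j\ne i$.
\end{lemma}

\begin{proof}
Consider $D:=\ell\prod_{i\ne j}(\ell\alpha_i-\ell\alpha_j)^{e_j}$, where the
product is over ordered pairs. The $\ell\alpha_i$ are algebraic integers, and
the Galois group of $f$ over $\Q$ permutes the roots preserving multiplicities.
So $D$ is a nonzero integer. Counted with exponents, it has $1+(m-1)d\le d^2$
factors. Under an embedding of the splitting field into $\C$, Cauchy's bound
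$|\alpha_i|\le1+C/|\ell|$ shows that each factor has absolute value at most
$4C$. Hence $|D|\le(4C)^{d^2}$ and $v(D)\le\Delta$.

Every factor has nonnegative valuation, so every subproduct of $D$ has valuation
at most $\Delta$. For fixed $i$, apply this to
$\ell\prod_{j\ne i}(\ell\alpha_i-\ell\alpha_j)^{e_j}$ and to
$(\ell\alpha_j-\ell\alpha_i)^{e_i}$, and use $v(\ell)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Fix $k>2\Delta$, and put
\[
\rho_i:=(k-\nu_i)/e_i,\qquad S_i:=\{b\in\Z_p \mid v(b-\alpha_i)\ge\rho_i\}.
\]
By Lemma \ref{lem-sep}, $\rho_i>\Delta/e_i$. So $\rho_i>0$, and
$\rho_i>v(\alpha_i-\alpha_j)$ for all $j\ne i$. We claim that
$\{b\in\Z_p\mid v(f(b))\ge k\}$ is the disjoint union of the $S_i$.

Suppose $v(f(b))\ge k$. Let $\alpha_i$ be a root nearest to $b$, that is, one
maximizing $v(b-\alpha_i)$. Then $v(b-\alpha_j)\le v(\alpha_i-\alpha_j)$ for all
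$j\neq i$. Hence $k\le v(f(b))\le e_i\,v(b-\alpha_i)+\nu_i$, so $b\in S_i$.

Conversely, suppose $b\in S_i$. Then
$v(b-\alpha_j)=v(\alpha_i-\alpha_j)<v(b-\alpha_i)$ for all $j\ne i$. Hence
$v(f(b))=e_i\,v(b-\alpha_i)+\nu_i\ge k$. Also, $\alpha_i$ is the {\em unique}
root nearest to $b$, so the $S_i$ are disjoint. This proves the claim.

If $b\in S_i$, then every automorphism of $\overline{\Q}_p$ over $\Q_p$ fixes
$b$, preserves $v$ and permutes the roots, so it fixes the unique nearest root
$\alpha_i$. Thus $\alpha_i\in\Q_p$, and $\rho_i>0$ gives $\alpha_i\in\Z_p$. So
$S_i$ is empty unless $\alpha_i\in\Z_p$, in which case
$S_i=\alpha_i+p^{\lceil\rho_i\rceil}\Z_p$. Taking measures, we get
$N_k(f)/p^k=\sum_{\alpha_i\in\Z_p}p^{-\lceil\rho_i\rceil}$.
\end{proof}

\subsection{Computing Poincar\'e series-- Proof of Theorem \ref{thm-main}}

It remains to clear the denominator.

\begin{proof}[Proof of Theorem \ref{thm-main}]
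Using (T3), compute the set $E:=\{e_1,\dots,e_m\}$ and the polynomial
\[
B_0(t):=\prod_{e\in E}(p-t^e).
\]
Its degree is at most $d$. Put $M:=k_0+d$. By Theorem \ref{thm-formula},
\[
P(t)=\sum_{k<k_0}N_k(f)\,(t/p)^k+\sum_{i:\ \alpha_i\in\Z_p}P_i(t),
\qquad\text{where}\quad
P_i(t):=\sum_{k\ge k_0}p^{-\lceil(k-\nu_i)/e_i\rceil}\,t^k .
\]
Increasing $k$ by $e_i$ divides the coefficient in $P_i$ by $p$. So
$(p-t^{e_i})P_i(t)$ is a polynomial of degree less than $k_0+e_i$. It follows
that $A_0:=B_0P$ is a polynomial of degree less than $k_0+\deg B_0\le M$.
Therefore
\[
A_0(t)\;=\;\Big(B_0(t)\sum_{k<M}N_k(f)\,(t/p)^k\Big)\bmod t^M .
\]
Since $M=O(d^2\log C)$, Theorem \ref{thm-count} lets us compute the right-hand
side in deterministic $\poly(d,\log C+\log p)$ time. Output the integral
polynomials $A:=p^MA_0$ and $B:=p^MB_0$. They satisfy $P=A/B$, $\deg B\le d$ and
$\deg A\le M-1=2\Delta+d$.
\end{proof}

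\section{Conclusion}

Igusa's local zeta function of an integral univariate can be computed in
deterministic polynomial time using only gcds and resultants. The simplification
comes from replacing the root count by the mean valuation, which is additive
over products and so lets one polynomial stand for a whole level of the lifting
tree.

We have not tried to optimize the running time. The algorithm treats each $k$
separately, and it would be interesting to obtain all the required $N_k(f)$ from
a single sequence of merges.

\end{document}
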